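\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}\hspace{3mm}}
\newcommand{\prf}{\medskip\noindent{\bf Proof.} }
\newcommand{\eop}{~~\rule{2.5mm}{2.5mm}\medskip}

\begin{document}

\title{Non-Rationality of the Invariants\\ of Several Quantum Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The invariants of several $SL_q(N)$ matrices obeying the reflection equation are studied. They quantize the character varieties of surfaces. It is shown that their skew field, unless it is commutative, cannot be generated over its center by $q$-commuting elements. For a closed surface of genus $g\ge2$, with the single exception $g=N=2$, the Goldman bracket is shown not to be polynomial in any system of rational coordinates. Hence the $SL_N$ and $PGL_N$ character varieties of these surfaces carry no cluster structure compatible with the bracket, and their quantizations are not birational to quantum tori. The obstruction is the Brauer class of the algebra of generic matrices.
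\end{abstract}

\section{Introduction}

The reflection equation algebra (REA) is generated by the entries of a matrix $L$ subject to $L_1\hat RL_1\hat R=\hat RL_1\hat RL_1$. For the $GL_q(N)$ and $SL_q(N)$ $R$-matrices, Pyatov and Saponov \cite{PS} related the $q$-traces of powers of $L$ to the coefficients of a characteristic polynomial and derived the Cayley--Hamilton identity. These results were later carried over to Hecke, orthogonal and symplectic $R$-matrices \cite{GPS,OP}. The invariants of one quantum matrix are thus well understood. They form a polynomial ring, and the eigenvalues of $L$ lie in an algebraic extension of it.

For several matrices the invariants no longer commute. Take $2g+k-1$ copies of the $SL_q(N)$ REA with the exchange relations of Refs.~\cite{AGS,BR}. The invariant subalgebra is the $SL_N$ skein algebra of a surface of genus $g$ with $k\ge1$ punctures \cite{BFR}. It quantizes the Goldman bracket on the character variety of that surface \cite{Go,FR}. The basic structural question is whether this algebra is \emph{rational}, that is, whether its skew field is generated over the center by elements with
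\begin{equation}\label{qc}
x_ix_j=q^{\,n_{ij}}x_jx_i .
\end{equation}
This is the Gelfand--Kirillov problem \cite{AD} for quantum matrix invariants. Its classical counterpart \cite{GL} asks for rational coordinates with a log-canonical bracket, $\{x_i,x_j\}=c_{ij}x_ix_j$. Any compatible cluster structure would supply them. Both questions make sense for closed surfaces too.

The known results point towards a positive answer. The skew field of $U_q(\mathfrak{gl}_N)$ is rational \cite{FH}. For punctured surfaces, cluster coordinates exist once the eigenvalues of the monodromies around the punctures have been adjoined \cite{FG,GS}. For closed surfaces and $N=2$ the skein algebra embeds into a localized quantum torus \cite{DS}, and in genus two a cluster description has been found \cite{CS,Fl}.

In the present paper we prove that the answer is negative. For punctured surfaces it is negative for every $N$ and every surface with non-commuting invariants. For closed surfaces of genus $g\ge2$ it is negative except possibly when $g=N=2$, which is the case treated in \cite{CS,Fl}. For closed surfaces we exclude every system of rational coordinates with a polynomial bracket. If $g\ge3$, a cover carrying such coordinates must have degree divisible by $N$.

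The proof uses unramified Brauer classes, as in the work of Artin--Mumford and Saltman \cite{AM,Sa}. The class in question obstructs the existence of a universal family. It is familiar from moduli of bundles \cite{BBGN}, and Brauer classes on the cubic surfaces arising for $N=2$ are studied in \cite{CWX}. In general this class does ramify. The new point is that ramification forces the Goldman bracket to have a pole. To see this we compute the symplectic form by Bruhat decomposition over a division algebra. Over a field such a computation was made by Mellit \cite{Me}, and non-commutative cluster coordinates are due to Goncharov and Kontsevich \cite{GK}.

We close this Section by collecting the classical facts on central simple algebras that will be needed (see \cite{CTS,TW,Re}). All fields have characteristic zero, and $\Trd$ is the reduced trace.

(a) For a smooth irreducible variety $Y$, the group $\Br(Y)$ embeds into the Brauer group of the function field. The image consists of the classes with zero residue at every prime divisor. For affine space, $\Br(\mathbb A^n_K)=\Br(K)$. The index of a class does not change on passing from $K$ to $K(x)$ or $K((x))$.

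(b) Over a complete discretely valued field with residue field $\kappa$, write a central simple algebra as $\Mat_m(\D)$, with $\D$ a division algebra. The valuation extends to $\D$. Its ramification index $e$ divides $\deg\D$ and equals the order of the residue of the Brauer class. The residue algebra $\bar\D$ satisfies
\begin{equation}\label{res}
\dim_\kappa\bar\D=(\deg\D)^2/e .
\end{equation}
The algebra $\D$ is split by an unramified Galois extension, over which its maximal order becomes a hereditary order. If $e=\deg\D$, then $\bar\D$ is a field. In that case $\D$ is generated by an unramified cyclic maximal subfield $E$ and an element $\Pi$ normalizing $E$, with $\Pi^e$ a uniformizer of the center.

(c) The symbol algebra $(y,z)_N$ over $\C(y,z)$ is a division algebra, and its Brauer class has order $N$.

\section{Goldman Form and Ramification of Generic Matrices}

We begin with notation. Let $N\ge2$ and $2g+k\ge3$. The fundamental group of the surface has generators $A_i,B_i,C_j$ and one relation
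\begin{equation}\label{rel}
\prod_{i=1}^gA_iB_iA_i^{-1}B_i^{-1}\prod_{j=1}^kC_j=1 .
\end{equation}
Put $r=2g$ if $k=0$, and $r=2g+k-1$ if $k>0$. Thus $r\ge2$. Let $X$ be the $SL_N(\C)$ character variety and $F=\C(X)$. The variety $X$ is irreducible \cite{RBC}, its coordinate ring is generated by traces \cite{Pr}, and irreducible representations are smooth points. When $k=0$ we also allow $X$ to be replaced by its quotient by a subgroup of $\mu_N^{2g}$, acting by rescaling the $A_i,B_i$. The full quotient is the identity component of the $PGL_N$ character variety.

Denote by $\triangle_j(x)$ the characteristic polynomial of $C_j$. The $k(N-1)$ non-trivial coefficients of these polynomials are algebraically independent. The field $K\subset F$ of Casimir functions is finite over the field they generate, and $K=\C$ for $k=0$. The transcendence degree of $F$ over $K$ is
\begin{equation}\label{dim}
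n=(2g-2)(N^2-1)+kN(N-1).
\end{equation}
The Goldman bracket is non-degenerate over $K$. Its inverse is a $2$-form $\omega$ on the $K$-linear derivations of $F$.

The generic representation defines a central simple $F$-algebra $\M$ of degree $N$, together with elements $A_i,B_i,C_j\in\M^\times$ obeying (\ref{rel}). Their reduced norms are $1$, except on the quotients of $X$, where they are defined only up to scalars. Let $\beta\in\Br(F)$ be the class of $\M$.

\stm{Lemma}{\it The class $\beta$ has order $N$.}

\prf The order divides $N$, so it is enough to treat the $SL_N$ variety. There $\M$ comes from an Azumaya algebra on the smooth locus of irreducible representations. The elements of norm one in $(y,z)_N$ are Zariski dense in $SL_N$, so two of them generate this algebra. The fundamental group maps onto a free group of rank two. We therefore get a $\C(y,z)$-point of the irreducible locus at which the Azumaya algebra is $(y,z)_N$. Now apply (a) and (c).\eop

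To write $\omega$ explicitly, let some derivations act on a central simple algebra. We regard $dU$ as the $1$-form $\partial\mapsto\partial U$ and set
\begin{equation}\label{br}
(U|V)=\Trd(U^{-1}dU\wedge dV\,V^{-1}),\qquad
(U_1|\dots|U_s)=\sum_{i=2}^s(U_1\cdots U_{i-1}|U_i).
\end{equation}
The Leibniz rule gives $(U|V)+(UV|W)=(V|W)+(U|VW)$ and $(V^{-1}|U^{-1})=-(U|V)$. This yields two rules.

(i) If a subword is replaced by another one with the same product, the bracket of the whole word changes by the difference of the brackets of the two subwords. The bracket of the inverse word has the opposite sign.

(ii) For matrices over a division algebra, $(U|V)=0$ if $dU=0$ or $dV=0$. It also vanishes if $U$ and $V$ are both upper (or both lower) triangular and one of them is unipotent.

Write $C_j=G_ja_jG_j^{-1}$ with $da_j=0$. Up to a constant factor, the Goldman form is \cite{GHJW,AMM,Me}
\begin{equation}\label{om}
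\omega=(A_1|B_1|A_1^{-1}|B_1^{-1}|\dots|G_1|a_1|G_1^{-1}|\dots|G_k|a_k|G_k^{-1}).
\end{equation}
Here the letters $U=A_i,B_i,G_j$ are normalized by $\Trd(U^{-1}dU)=0$. This is achieved by multiplying $U$ by a central variable $z$ with $dz/z=-\Trd(U^{-1}dU)/N$, which affects neither (\ref{rel}) nor the projective representation.

Formula (\ref{om}) depends only on the tangent vectors to the character variety. So it may be evaluated after extending scalars, and with any extension of the derivations to $\M$ that kills the $a_j$. For $k>0$ we conjugate so that $G_1=1$. Exactly $r$ non-constant letters then remain, each occurring once together with its inverse.

The first result says that $\omega$ depends on few elements of a division algebra.

\stm{Proposition 1}{\it Let a word with product $1$ in $GL_m(\D)$ consist of matrices $U_1,\dots,U_r$, their inverses (each occurring once), and constant diagonal matrices. Then there are elements $t_1,t_2,\ldots\in\D^\times$, at most
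\begin{equation}\label{l}
l=(r-1)m(m-1)+rm
\end{equation}
in number, such that the bracket of the word is a sum of terms
\begin{equation}\label{terms}
\pm\Trd(u\,\theta_i\,u^{-1}\wedge\theta_j),\qquad \theta_i=t_i^{-1}dt_i,\quad u\in\D^\times .
\end{equation}
Among the $t_i$ are the $rm$ entries of the diagonal factors in Bruhat decompositions of $U_1,\dots,U_r$.}

\prf Write $U_i=b\,h\,w\,b'$, with $b,b'$ upper unipotent, $h$ diagonal and $w$ a permutation matrix. Write $w$ as a reduced product of elementary transpositions. Substitute this word for $U_i$ and the inverse word for $U_i^{-1}$. By (i) the bracket is unchanged. The entries of the matrices $h$ are the first $rm$ elements $t_i$.

We now read the new word from the left. The part already read is kept in the form $b|h|w|b'$, starting from $1|1|1|1$. By (i) and (ii), the following moves do not change the bracket: merging or splitting upper unipotent letters, merging permutations, moving any letter past a permutation, and moving an upper unipotent letter past a diagonal one.

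If the next letter is upper unipotent, we merge it with $b'$. If it is diagonal, we move it to the left and merge it with $h$. This contributes a term $(h|h')$ with $h,h'$ diagonal.

Suppose the next letter is the transposition $s$ of $i$ and $i+1$. Put $x(t)=1+tE_{i,i+1}$ and $y(t)=1+tE_{i+1,i}$. Write $b'=x(t)b''$, where the $(i,i+1)$ entry of $b''$ is zero. Then $sb''s$ is upper unipotent, so we may pass to the word $b|h|w|x(t)|s|sb''s$. There are three cases.

If $ws$ is longer than $w$, then $wx(t)w^{-1}$ is upper unipotent. We move it into $b$ and replace $w$ by $ws$.

If $ws$ is shorter than $w$ and $t=0$, we simply replace $w$ by $ws$.

If $ws$ is shorter than $w$ and $t\ne0$, we add $t$ to the list of the $t_i$ and use the identity
\begin{equation}\label{move}
x(t)\,s=y(t^{-1})\,h_t\,x(t^{-1}).
\end{equation}
Here $h_t$ is diagonal, with entries $t,-t^{-1}$ in places $i,i+1$ and $1$ elsewhere. The bracket of the left side is zero. That of the right side is
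\[
\Trd\big(dt\wedge d(t^{-1})\big)=-\Trd(dt\,t^{-1}\wedge dt\,t^{-1})=0 .
\]
The matrix $wy(t^{-1})w^{-1}$ is upper unipotent and is moved into $b$. The matrix $h_t$ is moved into $h$, which contributes a term $(h|h')$. The matrix $x(t^{-1})$ is merged with $sb''s$. The permutation $w$ stays the same.

At the end $bhwb'=1$. Hence $w=h=1$ and $(b|h|w|b')=0$. The original bracket is therefore a sum of terms $(h|h')$, where the entries of $h,h'$ are products of the $t_i^{\pm1}$ and constants. The Leibniz rule brings these terms to the form (\ref{terms}).

It remains to count how often the third case occurs. Let $\ell_i\le m(m-1)/2$ be the length of the permutation in $U_i$, where $U_1^{\pm1}$ is the first non-constant letter of the word. There are $2\sum\ell_i$ transpositions in all. The first two cases occur equally often, since $w$ begins and ends at $1$. The first case occurs at least $\ell_1$ times, while $U_1^{\pm1}$ is being read. So the third case occurs at most $2\sum_{i\ge2}\ell_i\le(r-1)m(m-1)$ times.\eop

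The normalization in (\ref{om}) multiplies the diagonal factor of $U$ by a central variable and leaves the other $t_i$ unchanged. Thus (\ref{terms}) gives $\omega$ once the $m$ forms $\theta_i$ belonging to $U$ are shifted by $-\Trd(U^{-1}dU)/N$. Before the shift we have $\Trd(U^{-1}dU)=\sum\Trd\theta_i$, the sum being over these $m$ forms. After the shift,
\begin{equation}\label{tr0}
\sum\Trd\theta_i=0\qquad\mbox{for each of the $r$ letters $U$.}
\end{equation}

We can now bound the ramification of $\beta$. Let $F'$ be a finite extension of $F$, and let $K'$ be the algebraic closure of $K$ in $F'$. The bracket extends uniquely to $F'$. Let $\Oo\subset F'$ be the local ring of a prime divisor on a smooth $K'$-variety with function field $F'$. Over the completion write $\M=\Mat_m(\D)$, and let $e$ be the ramification index of $\D$.

\stm{Proposition 2}{\it Suppose that $\{\Oo,\Oo\}\subset\Oo$. If $k>0$, suppose also that $e=\deg\D$ and that each $\triangle_j$ is a product of $m$ polynomials of degree $e$ over $K'$. Then}
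\begin{equation}\label{bound}
n-2\;\le\;\frac{(\deg\D)^2}{e}\;l-r .
\end{equation}

\prf Choose local coordinates $y_1,\dots,y_n\in\Oo$, with $y_1$ a uniformizer, and let $\partial_1,\dots,\partial_n$ be the dual derivations. Let $T$ be the $\Oo$-module with basis $y_1\partial_1,\partial_2,\dots,\partial_n$. Its elements do not lower the valuation $\nu$.

First we extend the derivations in $T$ to $\D$, linearly over $\Oo$, so that they still do not lower $\nu$.

Let $k=0$. Pass to an unramified Galois splitting field. In a suitable basis the hereditary order of (b) and all powers of its radical are given by lower bounds on the valuations of matrix entries. Entrywise differentiation preserves these bounds. Averaging over the Galois group gives the required extension.

Let $k>0$. Take $E$ and $\Pi$ as in (b), and put $\varpi=\Pi^e$. Extend $\partial\in T$ to $E$ in the unique way, and set $\partial\Pi=(\partial\varpi/e\varpi)\Pi$. The $m$ factors of $\triangle_j$ are separable and coprime. So $C_j$ is conjugate in $GL_m(\D)$ to a diagonal matrix $a_j$ whose entries are roots of these factors. Each entry generates an unramified maximal subfield of $\D$. Such a subfield has residue field $\bar\D$, hence is conjugate to $E$. We may therefore take the entries of $a_j$ in $E$. They are algebraic over $K'$, so $da_j=0$.

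In both cases Proposition 1 applies to (\ref{om}), and $\nu(\theta_i(\partial))\ge0$ for all $\partial\in T$. The reduced trace sends integral elements to integral elements, and elements of positive valuation to elements of positive valuation. By (\ref{terms}), $\omega$ is integral on $T$, and its reduction $\bar\omega$ on $T/y_1T$ factors through the linear map
\[
\partial\mapsto\big(\overline{\theta_i(\partial)}\big)_i\in\bar\D^{\,l}.
\]
The image satisfies the $r$ conditions (\ref{tr0}). They involve disjoint sets of components, and each is non-trivial because $\Trd1\neq0$. By (\ref{res}), the rank of $\bar\omega$ is at most the right side of (\ref{bound}).

On the other hand, the matrix $\omega(\partial_i,\partial_j)$ is, up to a constant, inverse to the integral matrix $\{y_i,y_j\}$. Its determinant therefore has valuation at most $0$. In the basis of $T$ the determinant of $\omega$ has valuation at most $2$. Hence the corank of $\bar\omega$ is at most $2$.\eop

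Two remarks may be added.

{\bf 1.} The divisor in Proposition 2 may lie at infinity, where the representation is unbounded. The proof never reduces the matrices themselves modulo the uniformizer. Only the elements $t_i$ are reduced.

{\bf 2.} For $k=0$ the right side of (\ref{bound}) grows like $2gN^2/e$, and the left side like $(2g-2)N^2$. Ramification thus leaves too few parameters for a non-degenerate form.

\section{Absence of Log-Canonical and $q$-Commuting Coordinates}

We turn to the consequences, starting with closed surfaces.

\stm{Theorem 1}{\it Let $k=0$ and $g\ge2$. Let $F'=\C(x_1,\dots,x_n)$ be a finite extension of $F$ in which all brackets $\{x_i,x_j\}$ are polynomials in $x_1,\dots,x_n$. Then $N$ divides $[F':F]$ if $g\ge3$, and $N$ divides $2[F':F]$ if $g=2$. In particular, unless $g=N=2$, the field $F$ itself has no such coordinates.}

\prf The bracket preserves the local ring of every prime divisor of $\mathbb A^n$, so Proposition 2 applies to all of them. Since $l\le2gm^2$ and $N=m\deg\D$, it gives
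\[
(2g-2)(N^2-1)-2\le\frac{2gN^2}{e}-2g,\qquad\mbox{that is,}\qquad e\le\frac{g}{g-1}.
\]
For $g\ge3$ this forces $e=1$. By (a), the image of $\beta$ in $\Br(F')$ lies in $\Br(\mathbb A^n_\C)=0$. Taking the corestriction, we find that $[F':F]\,\beta=0$, and the Lemma finishes the proof. For $g=2$ we have $e\le2$, and the same argument applies to $2\beta$.\eop

For punctured surfaces, (\ref{dim}) shows that $n>0$ except for $(g,k,N)=(0,3,2)$. In that case the bracket is zero and the quantum invariants commute.

\stm{Theorem 2}{\it Let $k\ge1$ and $n>0$. There are no elements $x_1,\dots,x_n$ such that $F=K(x_1,\dots,x_n)$ and $\{x_i,x_j\}=c_{ij}x_ix_j$ with $c_{ij}\in K$.}

\prf Suppose that such elements exist. The matrix $(c_{ij})$ is then non-degenerate. We distinguish two cases.

\smallskip
{\it Case 1: $N$ is a power of a prime $p$.} Put $\gamma=(N/p)\beta$, which is non-zero by the Lemma.

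Suppose that $\gamma$ has a non-zero residue at some prime divisor of $\mathbb A^n_K$. Then $e=N$. So the completion of $\M$ is a division algebra $\D$, and $\bar\D$ is a field. The generators have norm one, hence are units. Reducing (\ref{rel}) gives $\bar C_1\cdots\bar C_k=1$. By the Cayley--Hamilton identity, $\bar C_j$ is a root of $\triangle_j$. But roots of $\triangle_1,\dots,\triangle_k$ are algebraically independent over $\C$, which is a contradiction. By (a), $\gamma$ comes from $\Br(K)$.

Now consider the divisor $x_1=0$, with local ring $\Oo$ and maximal ideal $\mathfrak m$. Here $\{\Oo,\mathfrak m\}\subset\mathfrak m$. Suppose that the completion of $\M$ is a division algebra. Then all traces of group elements are integral, so the ring $S=K\cdot\C[X]$ lies in $\Oo$, and $S\cap\mathfrak m$ is a proper Poisson ideal of $S$. Representations with generic spectra at the punctures are irreducible. Hence $S$ is the coordinate ring of a smooth irreducible symplectic variety over $K$, and its only proper Poisson ideal is zero. The valuation would then be trivial on $F$, which is absurd.

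So the index of the completion of $\M$ divides $N/p$. This means that $\gamma$ vanishes over $K(x_2,\dots,x_n)((x_1))$. As $\gamma$ comes from $\Br(K)$, fact (a) gives $\gamma=0$, a contradiction.

\smallskip
{\it Case 2: $N$ is not a prime power.} Write $N=pm$ with $p$ an odd prime and $m\ge2$. Then $N-m\ge4$. Also $k+1\le r+2\le4(r-1)$. From (\ref{dim}) and (\ref{l}) we obtain
\begin{equation}\label{gap}
n-(pl-r)=(r-1)N(N-m)-(k+1)(N-1)\ge4(r-1)\ge4 .
\end{equation}

We first factor the characteristic polynomials without splitting $\M$. Let $X^\circ\subset X$ be the locus of irreducible representations with all $\triangle_j$ separable. Let $X'\to X^\circ$ be the \'etale cover that parametrizes factorizations of each $\triangle_j$ into $m$ monic polynomials of degree $p$.

Choose a representation $\rho_0$ in $SL_m(\C)$ for which each $C_j$ has distinct eigenvalues. Let $P$ be the algebra $(y,z)_p$ with scalars extended to $\C(y,z)((s))$. It is a division algebra. The fundamental group is free, so its representations in $SL_m(P)$ that are congruent to $\rho_0$ modulo $s$ form a non-empty $s$-adically open subset of $SL_m(P)^r$. This subset is Zariski dense, so one of its members defines a point of $X^\circ$. By Hensel's lemma the point lifts to $X'$, and the algebra at this point is the non-split algebra $\Mat_m(P)$.

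Let $F'$ be the function field of the component of $X'$ through this point. By (a), $\M$ does not split over $F'$. We have $F'=K'(x_1,\dots,x_n)$, where $K'$ is generated over $K$ by the coefficients of the factors. A factor of $\triangle_1$ provides an idempotent of rank $p$. Therefore over $F'$ we have $\M=\Mat_m(\D')$, with $\D'$ a division algebra of degree $p$.

If $\D'$ ramified along a prime divisor of $\mathbb A^n_{K'}$, we would have $e=\deg\D=p$ there. Proposition 2 would give $n-2\le pl-r$, contrary to (\ref{gap}). By (a), then, $\D'=\D_0\otimes_{K'}F'$ for a division algebra $\D_0$ of degree $p$ over $K'$.

Each $C_j$ is conjugate to a diagonal matrix $a_j$ over $\D'$ whose entries are roots of the factors of $\triangle_j$. Such a root generates an extension of $K'$ of degree $p$. By (a) this extension splits $\D_0$, so it embeds into $\D_0$. By the Skolem--Noether theorem we may take the entries of $a_j$ in $\D_0$.

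Let the derivations $\delta_i=x_i\,\partial/\partial x_i$ act trivially on $\D_0$. Then Proposition 1 applies to (\ref{om}). Give $\D'$ the valuation defined by the lexicographically lowest monomial in $x_1,\dots,x_n$. If $t$ has lowest monomial $x^\mu$, then $t^{-1}\delta_it$ equals the integer $\mu_i$ up to terms of positive valuation. Thus every $\theta_j(\delta_i)$ reduces to a scalar. By (\ref{terms}), the reduction of the matrix $\omega(\delta_i,\delta_j)$ has rank at most $l$. But this matrix is constant and non-degenerate, being proportional to the inverse of $(c_{ij})$. Hence $n\le l$. Since $l\ge r$, we have $l\le pl-r$, and this contradicts (\ref{gap}).\eop

Finally we pass to quantum matrices. By a \emph{quantization} of $F$ we mean a skew field $\mathcal Q$ with the following properties. Its center contains $\C(q)$. It has a valuation $v$ with values in $\mathbb Z$ and residue field $F$, with $v(q-1)=1$. For $a,b$ of non-negative valuation, $[a,b]/(q-1)$ reduces to a fixed non-zero multiple of the Goldman bracket $\{\bar a,\bar b\}$.

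Let an Ore domain be free over $\C[q]_{(q-1)}$ and deform the Poisson algebra $\C[X]$. Its skew field, with the $(q-1)$-adic valuation, is a quantization. For $k\ge1$ this applies to the algebra of invariants of $r$ quantum matrices \cite{AGS,FR,BFR}, where $q$ stands for an $N$-th root of the usual parameter. For $k=0$ and $N=2$ it applies to the Kauffman bracket skein algebra \cite{BFK,PrS}, with $q=-A$.

\stm{Theorem 3}{\it Let $N\ge2$ and $2g+k\ge3$, and let $(g,k,N)$ differ from $(0,3,2)$ and $(2,0,2)$. Then no quantization of $F$ is generated, as a skew field over its center, by finitely many elements obeying {\rm(\ref{qc})} with integers $n_{ij}$.}

\prf Suppose that $\mathcal Q$ is so generated over its center $Z$. An invertible monomial substitution brings $(n_{ij})$ to the direct sum of a non-degenerate matrix and a zero matrix. The generators in the zero block are central and may be dropped. Multiplying the others by powers of $q-1$, we may assume that $v(x_i)=0$.

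The residues of the generators satisfy $\{\bar x_i,\bar x_j\}=c\,n_{ij}\bar x_i\bar x_j$ with a constant $c\ne0$. The residue field $\bar Z$ of $Z$ is contained in $K$. The monomials $\bar x^\mu$ are joint eigenvectors of the $K$-linear operators $\bar x_i^{-1}\{\bar x_i,\cdot\}$, with distinct joint eigenvalues. So they are linearly independent over $K$, and
\[
v\Big(\sum_\mu z_\mu x^\mu\Big)=\min_\mu v(z_\mu),\qquad z_\mu\in Z .
\]
These Laurent polynomials form a Noetherian domain, so every element of $\mathcal Q$ is a quotient of two of them. It follows that $F$ is generated by $\bar Z$ and the $\bar x_i$. Hence the $\bar x_i$ are algebraically independent generators of $F$ over $K$, with a log-canonical bracket. This contradicts Theorem 1 if $k=0$, and Theorem 2 if $k\ge1$.\eop

We end with three comments.

{\bf 1.} The coordinates of Refs.~\cite{FG,GS} use the roots of the characteristic polynomials $\triangle_j$. Theorems 2 and 3 show that an algebraic extension cannot be avoided. For closed surfaces of genus $g\ge3$, the degree of the extension must be a multiple of $N$, the order of the characteristic identity.

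{\bf 2.} The estimate $e\le g/(g-1)$ gives no obstruction for $g=N=2$. This is the case of the cluster description in \cite{CS,Fl}. It is also the only case with $g\ge2$ in which the $SL_N$ character variety of a closed surface has a projective symplectic resolution \cite{BS}.

{\bf 3.} The bracket is essential in all three theorems. They do not decide whether the commutative field $F$ is rational over $\C$. Theorem 3 treats $q$ as an indeterminate and makes no claim about special values of $q$.

\end{document}
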